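\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\mathop{\mathrm{diam}}}

\title{Low and hyperarithmetical presentations of Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine when one oracle can replace another in presenting Polish spaces up to homeomorphism. Every $A$-computable Polish space is homeomorphic to a $B$-computable one if and only if $A'\leq_T B'$. In particular, every low Polish space has a computable copy. For nowhere locally compact spaces, the corresponding condition is that $A$ is hyperarithmetical in $B$. It follows that a nowhere locally compact metrizable space is homeomorphic to an effective quasi-Polish space exactly when it is homeomorphic to a computable Polish space.
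\end{abstract}

\section{Introduction}

Computable analysis and effective descriptive set theory apply to a space once it has been given an effective presentation. For a Polish space, this means a complete metric that is computable on a dense sequence \cite{mo}. For quasi-Polish spaces \cite{br}, Hoyrup, Rojas, Selivanov and Stull \cite{hrss} compared three effective notions and separated them up to computable homeomorphism (see also \cite{bps,bks}). Their examples are all homeomorphic to one another, so they do not tell which \emph{topological spaces} have an effective presentation.

For Polish spaces this question has since been studied intensively \cite{hmn,hks,me,bhm,dm,mn,kmn}. A central object is the degree spectrum of a space, the set of Turing degrees that compute a presentation of it. Most of the known structure theory concerns compact spaces. The theorem of Downey and Jockusch \cite{dj} on low Boolean algebras implies that low Stone spaces have computable copies \cite{hmn}. Hoyrup, Kihara and Selivanov \cite{hks} proved that the spectrum of a compact space never has a non-zero least element. They also proved that a \emph{perfect compact} space has a $B$-computable presentation iff it has a $B'$-computably compact one. Melnikov \cite{me} obtained a jump inversion theorem of this kind for certain compact groups.

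In this paper we prove two theorems that remove oracles from presentations. The first applies to every Polish space: whether it has a $B$-computable presentation depends only on the degree of the jump $B'$ (Theorem \ref{thm_jump}). In particular, \emph{every low Polish space is homeomorphic to a computable one}. This extends the results of \cite{dj,hks} quoted above, with no assumption on compactness, dimension or isolated points.

The second theorem has no compact counterpart: \emph{every hyperarithmetical nowhere locally compact Polish space is homeomorphic to a computable one} (Theorem \ref{thm_hyp}). It covers, for instance, the underlying spaces of all non-locally compact Polish groups, all separable Hilbert manifolds, and all products of a Polish space with the Baire space. Such a collapse was known for countable compact spaces, which are classified by ordinals \cite{gm,hks}. Our proof uses no classification. As a consequence, the three notions of \cite{hrss} agree up to homeomorphism with computable Polish presentability on nowhere locally compact metrizable spaces.

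Both theorems are optimal (Corollary \ref{cor_main}). To show this we code an arbitrary countable graph into a Peano continuum, which also transfers all degree spectra of countable structures to Polish spaces.

Section \ref{sec_prel} fixes the terminology, and Section \ref{sec_cube} contains two lemmas on the Hilbert cube. The two theorems are proved in Sections \ref{sec_jump} and \ref{sec_nlc}, which are independent of each other. They are applied to quasi-metric spaces in Section \ref{sec_qm}, and optimality is proved in Section \ref{sec_sep}.

\section{Preliminaries}\label{sec_prel}

All spaces to be presented are non-empty. The definitions and facts of this section relativize to any oracle.

\begin{definition}
A \defin{presentation} of a Polish space $X$ is a compatible complete metric $d$ with a dense sequence $(a_i)$ of \emph{special points}. It is \defin{computable} if the numbers $d(a_i,a_j)$ are uniformly computable. It is \defin{computably compact} if in addition $X$ is compact and the set of its finite covers by basic balls is c.e. The \defin{degree spectrum} $\Sp(X)$ is the set of degrees that compute a presentation of $X$.
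\end{definition}

Basic balls are the open balls $\ball(a_i,r)$ with $r$ rational. We may always assume $d\leq 1$. A space is \emph{nowhere locally compact} if no non-empty open set has compact closure.

The effective open sets, or $\Sigma^0_1$-sets, are the c.e.\ unions of basic balls. Each of them is, uniformly, of the form $\{f>0\}$ with $f:X\to[0,1/2]$ computable. The $\Pi^0_2$-sets are the intersections of uniformly effective open sets. They include the complements of effective open sets and the closures of computable sequences. A set is \emph{computably overt} if the set of basic balls meeting it is c.e. A non-empty $\Pi^0_2$-set is computably overt iff it contains a dense computable sequence (see \cite[Sect.~3]{hrss}). The next fact is well known.

\begin{proposition}\label{prop_alex}
A $\Pi^0_2$-subset of a computable Polish space that contains a dense computable sequence has a computable presentation.
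\end{proposition}
\begin{proof}
Write the set as $\bigcap_n\{f_n>0\}$ and use the complete metric
$d(x,y)+\sum_n2^{-n}\min(1,|1/f_n(x)-1/f_n(y)|)$.\qed
\end{proof}

The Hilbert cube $Q=[0,1]^\N$ has the metric $\max_i2^{-i}|x_i-y_i|$, and $Q^\circ=(0,1)^\N$. We call a point of $Q^\circ$ \emph{rational} if its coordinates are rational and almost all equal $1/2$. A presentation of $X$ gives an embedding $\iota:X\to Q$ by $\iota(x)=(d(x,a_i))_i$. By completeness,
\begin{equation}\label{eq_iota}
\iota(X)=\{z\in\cl{\iota(X)}:\inf\nolimits_i z_i=0\}.
\end{equation}
Relative to the presentation, $\iota$ and $\iota^{-1}$ are computable and $\iota(X)$ is $\Pi^0_2$.

Effective topological spaces are as in \cite{hrss}. Such a space, with basis $(\beta_i)$, is \emph{computably regular} if there are a c.e.\ set $R$ and uniformly effectively closed sets $F_{ij}$, for $(i,j)\in R$, with $\beta_i\subseteq F_{ij}\subseteq\beta_j$ and $\beta_j=\bigcup_{(i,j)\in R}\beta_i$.

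\begin{proposition}[Schr\"oder \cite{sc}, see also \cite{ah}]\label{prop_sch}
A computably regular space is computably homeomorphic to a subspace of $Q$.
\end{proposition}

We use the following classical facts \cite{sa,mo}. Every hyperarithmetical set is computable from a set $A$ such that $\{A\}$ is $\Pi^0_2$ in $2^\N$. The singletons $\{A^{(m)}\}$ are then $\Pi^0_2$, uniformly in $m$. If $P$ is $\Pi^1_1$ and $\forall x\,\exists n\,P(x,n)$, then a $\Delta^1_1$ function selects such an $n$ ($\Delta^1_1$-selection). Disjoint $\Sigma^1_1$-sets are separated by a $\Delta^1_1$-set.

\section{Results on the Hilbert cube}\label{sec_cube}

A subset of $Q$ is \defin{simple} if it is defined by a finite Boolean combination of rational linear inequalities. Balls with rational center and radius are simple and convex. Let $\G$ be the group of maps $g\times\id$, where $g$ is a piecewise affine homeomorphism of some $[0,1]^m$, given by rational data, that maps each facet onto itself. These maps preserve simple sets and rational points.

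Our conditions on simple sets and elements of $\G$ will be first-order statements about finitely many real coordinates. They are therefore decidable, by Tarski's theorem.

\begin{lemma}\label{lem_move}
Let $z_1,\dots,z_k\in Q^\circ$ be distinct. Let $W_i\subseteq V_i$ be non-empty simple open sets, with $V_i$ convex and $z_i\in V_i$. There is $g\in\G$ such that $g(z_i)\in W_i$ for all $i$, and every point moved by $g$ lies, together with its image, in one of the $V_i$.
\end{lemma}
\begin{proof}
Work in $[0,1]^m$, where $m\geq3$ is so large that the sets depend only on the first $m$ coordinates and the $z_i$ differ on them. Choose successively rational points $w_i\in W_i\cap(0,1)^m$ outside the lines $z_iz_j$ for $j\neq i$ and outside the affine spans of $z_i,z_j,w_j$ for $j<i$. The segments $[z_i,w_i]$ are disjoint, so they lie in the interiors of disjoint convex rational polytopes $R_i\subseteq V_i\cap(0,1)^m$.

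For a rational interior point $a$ of $R_i$, the map $(1-t)a+tx\mapsto(1-t)w_i+tx$, with $x\in\partial R_i$ and $t\in[0,1]$, is a piecewise affine homeomorphism of $R_i$ fixing $\partial R_i$. It sends $z_i$ into $W_i$ if $a$ is close enough to $z_i$. Extend these maps by the identity.\qed
\end{proof}

The next lemma is a form of von Neumann's rearrangement lemma (see \cite{ha}). It plays the part that the Remmel--Vaught theorem plays in \cite{dj}.

\begin{lemma}\label{lem_vn}
Let $Z\subseteq Q$ be compact. Let $I,D\subseteq Q\setminus Z$ be countably infinite sets with the same set $L$ of accumulation points, and assume $L\subseteq Z$. Then the identity of $Z$ extends to a homeomorphism $Z\cup D\to Z\cup I$.
\end{lemma}
\begin{proof}
Match $I$ with $D$ by a back-and-forth argument. At step $n$ take the first unmatched point on one side, take a nearest point $l\in L$, and match the former with an unmatched point of the other side within $2^{-n}$ of $l$. For each $\epsilon>0$, only finitely many points of $I\cup D$ are at distance at least $\epsilon$ from $L$. So the distances between matched points tend to $0$, and we get a continuous bijection between compact sets.\qed
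\end{proof}

\section{Presentations and the jump}\label{sec_jump}

\begin{theorem}\label{thm_jump}
For a Polish space $X$ and $B\subseteq\N$, the following are equivalent:
\begin{enumerate}
\item $X$ has a $B$-computable presentation,
\item $X$ is homeomorphic to a dense $\Pi^0_2(B')$-subset of a $B'$-computably compact space whose isolated points form a $\Sigma^0_1(B')$-set.
\end{enumerate}
\end{theorem}

For perfect compact $X$ this is the result of \cite{hks} mentioned in the introduction.

To prove $1\Rightarrow2$, take $\cl{\iota(X)}$ with the special points $\iota(a_i)$ and use \eqref{eq_iota}. Finitely many balls cover this space iff, for some smaller rational radii, the corresponding closed balls contain all special points. This is $\Sigma^0_2(B)$. The set of isolated points is the union of the basic balls in which all special points coincide, and that property of a ball is $\Pi^0_1(B)$.

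Now assume 2. Write $X=\bigcap_n\{f_n>0\}$ in the given compact space, whose special points we call $a_n$. Embed that space in $Q$ using the functions $f_n$ and $(1+d(\cdot,a_n))/3$ as coordinates. Let $K$ be the image and $K^*$ its set of non-isolated points. Then $K\cap Q^\circ$ is dense in $K$ and homeomorphic to $X$. For simple open $V$, the relations
\begin{equation}\label{eq_ce}
K\cap V\neq\emptyset,\qquad K\subseteq V,\qquad K^*\subseteq V
\end{equation}
are $B'$-c.e. We will enumerate, computably in $B$, a set $F$ of rational points such that $\cl F\cap Q^\circ$ is homeomorphic to $X$. Points enumerated by mistake will either be absorbed by a small deformation of $Q$ or remain as isolated points.

\paragraph{Conditions and plans.}
A \defin{condition} is a triple $p=(\pi,\delta,E)$, where $\pi\in\G$, $\delta>0$ is rational and $E$ is a finite set of rational points. Put $N=\bigcup_{e\in E}\ball(e,\delta)$ and $U=\pi^{-1}(N)$. From $p$ compute a rational $\eta\in(0,\delta]$ such that $d(x,x')\leq5\eta$ implies $d(\pi^{-1}x,\pi^{-1}x')\leq\delta$.

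A \defin{plan} for $p$ is a tuple $(g,\delta',E',J)$, with $g\in\G$, $\delta'\in(0,\delta/2]$ rational and $E',J$ finite sets of rational points, such that the following hold for $N'=\bigcup_{e\in E'}\ball(e,\delta')$:
\begin{enumerate}[(P1)]
\item $\cl{N'}\subseteq N$ and $J\subseteq N\setminus N'$,
\item $g$ is the identity outside $N$ and moves points by at most $2\delta$,
\item $d(x,x')\leq16\delta'$ implies $d(gx,gx')\leq\eta$,
\item if $e\in E$, $\ball(e,\delta)\cap J=\emptyset$ and $x\in\ball(e,\delta)$, then $g(N')$ meets $\ball(e,\delta)\cap\ball(x,\eta)$.
\end{enumerate}
Being a plan is decidable and does not involve $K$.

A plan can be \defin{executed} over any finite set $F$ of rational points. Consider the points $y\in F$ such that $\pi y$ lies in a ball $\ball(e,\delta)$, $e\in E$, that misses $J$. Apply Lemma \ref{lem_move} to these points $\pi y$, with $V=\ball(e,\delta)\cap\ball(\pi y,\eta)$ and $W=V\cap g(N')$. It shows that a search will find $\sigma\in\G$ that is the identity outside $N$, moves points by at most $2\eta$, and sends all these $\pi y$ into $g(N')$. The result of the execution is the condition $(\pi',\delta',E')$ with $\pi'=g^{-1}\sigma\pi$. With $U'=\pi'^{-1}(N')$, we have:
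\begin{enumerate}[(E1)]
\item $\pi'=\pi$ outside $U$, so $U'$ and $\pi'^{-1}(E'\cup J)$ are contained in $U$,
\item $d(\pi'y,\pi y)\leq4\delta$ for all $y$,
\item $d(\pi'y,\pi'y')\leq16\delta'$ implies $d(y,y')\leq\delta$,
\item if $y\in F\cap U\setminus U'$, then $\pi y$ is within $2\delta$ of a point of $J$.
\end{enumerate}
For (E3), note that (P3) gives $d(\sigma\pi y,\sigma\pi y')\leq\eta$, whence $d(\pi y,\pi y')\leq5\eta$. It is essential that the plan does not depend on $F$.

Say that $(\delta,E)$, or a condition with these entries, \defin{fits} $K$ if $K^*\subseteq N$, $K\cap\partial N=\emptyset$, and each $\ball(e,\delta)$ with $e\in E$ meets $K$. A plan is \defin{correct} if $(\delta',E')$ fits $K$ and
\begin{enumerate}[(C1)]
\item each $\ball(j,\delta)$ with $j\in J$ meets $K\cap N\setminus\cl{N'}$,
\item $K\cap\cl N\subseteq N'\cup\bigcup_{j\in J}\ball(j,\delta)$.
\end{enumerate}
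By \eqref{eq_ce}, correctness is $B'$-c.e.

\begin{lemma}\label{lem_plan}
Every condition that fits $K$ has a correct plan.
\end{lemma}
\begin{proof}
Call $e\in E$ poor if $K\cap\ball(e,\delta)$ is finite, and rich otherwise. Let $I$ be the union of the sets $K\cap\ball(e,\delta)$ for poor $e$. It is a finite set of isolated points of $K$, so $L=(K\cap N)\setminus I$ is compact and contains $K^*$. For each poor $e$ and each $z\in K\cap\ball(e,\delta)$, put into $J$ a rational point of $\ball(e,\delta)\cap\ball(z,\delta)\setminus L$. Then every poor ball meets $J$.

If $e$ is rich, then $L\cap Q^\circ\cap\ball(e,\delta)$ is infinite, because $K\cap Q^\circ$ is dense in $K$. Cover $Q$ by finitely many rational balls $W_i$ of radius $\eta/2$. For each rich $e$ and each $W_i$ meeting $\ball(e,\delta)$, choose a point of $L\cap Q^\circ\cap\ball(e,\delta)$, all these points being distinct. Lemma \ref{lem_move} gives $g$ that satisfies (P2) and sends each of them into the corresponding set $W_i\cap\ball(e,\delta)$. So (P4) will hold as soon as $L\subseteq N'$.

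Take $\delta'\leq\delta/2$ so small that (P3) holds and the closed $2\delta'$-neighborhood of $L$ lies in $N\setminus(I\cup J)$. Choose $E'$ so that the balls $\ball(e,\delta')$, $e\in E'$, cover $L$ and all meet $L$. Then (P1) holds and $K\cap\cl{N'}=L\subseteq N'$, so $(\delta',E')$ fits $K$. Finally, (C1) and (C2) hold because $K\cap\cl N=L\cup I$.\qed
\end{proof}

\paragraph{The construction.}
Let $\Phi$ be a partial $B'$-computable function that searches for a correct plan for a given condition. There is a $B$-computable approximation $\Phi_t(p)$, whose value is a plan for $p$ or $\bot$, and which eventually equals $\Phi(p)$ whenever the latter is defined.

We maintain a finite set $F$ and a list of conditions $p_0,\dots,p_l$, each $p_{i+1}$ being obtained by executing a recorded plan for $p_i$. Initially $F=\emptyset$, $l=0$ and $p_0=(\id,2,\{e\})$ for a rational point $e$. At stage $t$, let $i$ be least such that $i=l$ or $\Phi_t(p_i)$ differs from the recorded plan for $p_i$. Cut the list after $p_i$. If $\Phi_t(p_i)$ is a plan $(g,\delta',E',J)$, record it, execute it over the current $F$, append the result $(\pi',\delta',E')$ to the list, and add $\pi'^{-1}(E'\cup J)$ to $F$.

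\begin{proof}[of Theorem \ref{thm_jump}, $2\Rightarrow1$]
The condition $p_0$ fits $K$. By Lemma \ref{lem_plan} and induction on $n$, the $n$th entry of the list reaches a final value $(\pi_n,\delta_n,E_n)$ that fits $K$, and its recorded plan reaches a final, correct value. Write $N_n,U_n,J_n$ for the associated sets, and let $F$ now be the set of all points ever enumerated. By (E1), all points enumerated after the last execution of a plan for $p_n$ lie in $U_{n+1}$.

By (E2), the maps $\pi_n$ converge uniformly to a map $\pi$, with $d(\pi,\pi_n)\leq8\delta_n$. If $\pi y=\pi y'$ then $d(\pi_{n+1}y,\pi_{n+1}y')\leq16\delta_{n+1}$ for all $n$, so $y=y'$ by (E3). A uniform limit of surjections of a compact set onto itself is surjective. This applies to $Q$ and to each face $\{x_i=0\}$, $\{x_i=1\}$. Hence $\pi$ is a homeomorphism of $Q$ and $\pi(Q^\circ)=Q^\circ$.

Let $Z=\bigcap_nN_n=\bigcap_n\cl{N_n}$, a compact subset of $K$. If $y\in\bigcap_nU_n$ then $\pi y\in Z$. If $y\notin U_n$ then $\pi y=\pi_ny\notin N_n$ by (E1). Thus $\pi^{-1}(Z)=\bigcap_nU_n$. Moreover $Z\subseteq\cl{\pi(F)}$, since for $n\geq1$ each point of $Z$ is within $9\delta_n$ of $\pi\pi_n^{-1}(E_n)\subseteq\pi(F)$. Put
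\[
I_n=K\cap N_n\setminus N_{n+1},\qquad D_n=F\cap U_n\setminus U_{n+1},
\]
and let $I=\bigcup_nI_n$ and $D=\bigcup_nD_n$. Then $I=K\setminus Z$ and $\pi(D)=\pi(F)\setminus Z$. Each $D_n$ is finite. Each $I_n$ is a finite set of isolated points of $K$, because $K^*\subseteq N_{n+1}$. In particular $I\subseteq Q^\circ$.

By (C1) and (C2), every point of either of $I_n,J_n$ is within $\delta_n$ of a point of the other. The same holds for $\pi(D_n)$ and $J_n$, with $10\delta_n$. Indeed, $D_n$ contains $\pi_{n+1}^{-1}(J_n)$, and its other points were present at the last execution of a plan for $p_n$, so (E4) applies to them. It follows that $I$ and $\pi(D)$ have the same accumulation points, all in $Z$, and that they are both finite or both infinite. So $\pi(\cl F)=Z\cup\pi(D)$.

If they are infinite, Lemma \ref{lem_vn} gives a homeomorphism $\cl F\to K$ that agrees with $\pi$ on $\pi^{-1}(Z)$ and maps $D$ onto $I$. If they are finite, the same is true after we replace $D$ by $|I|$ rational points outside $\pi^{-1}(Z)$, and $F$ remains $B$-c.e. In both cases the homeomorphism maps $\cl F\cap Q^\circ$ onto $K\cap Q^\circ$. Proposition \ref{prop_alex} applies to $\cl F\cap Q^\circ$.\qed
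\end{proof}

\begin{corollary}\label{cor_low}
If $\mathbf a\in\Sp(X)$ and $\mathbf a'\leq\mathbf b'$, then $\mathbf b\in\Sp(X)$. If $\Sp(X)$ contains a low degree or has a least element, then $X$ has a computable presentation.
\end{corollary}
\begin{proof}
Condition 2 of the theorem is monotone in $B'$. For the assertion on least elements, recall the standard variant of Friedberg's jump inversion theorem: for each $\mathbf a$ there are two degrees with jump $\mathbf a'$ and infimum $\mathbf 0$.\qed
\end{proof}

\section{Nowhere locally compact spaces}\label{sec_nlc}

\begin{theorem}\label{thm_hyp}
If a nowhere locally compact Polish space has a presentation that is hyperarithmetical in $B$, then it has a $B$-computable presentation.
\end{theorem}

Fix such a space $X$, with a presentation computable from a set $A$ such that $\{A\}$ is $\Pi^0_2(B)$. We will cut $X$ into a tree of open tiles. The points that lie in a tile at every level will be sent to positions fixed in advance, independently of $X$. This provides a dense computable sequence. Every other point lies on a wall between tiles. Its image will carry a jump of $A$ in one coordinate, and can use it to verify its own membership in the copy of $X$.

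\paragraph{A computable scheme.}
Identify $Q$ isometrically with the convex subset $\prod_i[0,2^{-i}]$ of the Banach space $c_0$, and regard subsets of $\N$ as points of $Q$. Let $\E=c_0^3$ and $H=c_0\times Q\times Q\subseteq\E$. Finite products carry the maximum norm. The rational points of $c_0$ are the finitely supported rational sequences, and rational points of $H^n$ are defined componentwise. For $z\in\E$, let $z[k]$ be the $k$th coordinate of its first component. The \defin{height} of $z$ is
\[
\lambda(z)=\max(0,\sup\nolimits_kz[k]-1).
\]
The height of a non-empty tuple is that of its last entry. It is a $1$-Lipschitz function. The set
\[
H_k=\{z\in H:1\leq z[k]\leq2,\ 0\leq z[l]\leq1\text{ for }l\neq k\}
\]
is closed and convex, has diameter $1$, and on it $\lambda(z)=z[k]-1$.

Throughout this section, $s\in\N^*$ is a string and $n$ is its length. We define closed convex sets $W_{s,k}\subseteq P_s\subseteq H^n$. For the empty string $\varepsilon$, they all equal the one-point space $H^0$. For $n\geq1$, list computably, each infinitely often, the pairs $(b,r)$ where $b$ is a rational point of $P_s$ and $r$ is rational with $0<r\leq2^{-n-1}\lambda(b)$. If $(b,r)$ is the $k$th pair, let $W_{s,k}=\{z\in P_s:\|z-b\|\leq r\}$. In all cases let
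\[
P_{sk}=W_{s,k}\times H_k.
\]
By induction, the rational points of $P_s$ form a decidable dense subset of it, uniformly in $s$. For $n\geq1$, the relative interiors of the $W_{s,k}$ cover the points of $P_s$ of positive height, and
\begin{equation}\label{eq_whitney}
\lambda(z)>0\quad\text{and}\quad\diam W_{s,k}\leq\min(2^{-n},\lambda(z))\qquad\text{for all }z\in W_{s,k}.
\end{equation}
Hence for each $\alpha$ in the Baire space $\Baire$ there is exactly one $z(\alpha)\in H^\N$ whose first $n$ entries lie in $P_{\alpha\restriction n}$ for all $n$. It is uniformly computable from $\alpha$, and all its entries have positive height.

\paragraph{Reaching prescribed points.}
The copy of $X$ has to visit every set of this scheme. Nowhere local compactness allows it to do so, by pulling out neighborhoods of the points of a closed discrete set. This device is familiar from dense embedding theorems in infinite-dimensional topology, cf.~\cite{bo}. We need a version with control at the boundary.

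\begin{lemma}\label{lem_pull}
Let $n\geq1$, let $O\subseteq X$ be non-empty and open, and let $g:\cl O\to P_s$ be an embedding with $O=\{\lambda\circ g>0\}$. Let $b_0,b_1,\ldots\in P_s$ have positive height. There are a continuous $u:O\to P_s$ with $\lambda\circ u>0$, and distinct points $\xi_k\in O$ with no accumulation point in $O$, such that:
\begin{enumerate}[(i)]
\item $u(\xi_k)=b_k$ for all $k$,
\item for $x\in\partial O$ and $x_j\in O$, we have $x_j\to x$ iff $u(x_j)\to g(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $X$ is complete and nowhere locally compact, no ball is totally bounded. So every non-empty open set contains an infinite set of special points that is $\epsilon$-separated for some $\epsilon>0$.

For $m\in\N$, choose a $2^{-m}$-separated set $\{c_i\}\subseteq g(O)$ such that every point of $g(O)$ is within $2^{-m+1}$ of some $c_i$. Choose an infinite separated set as above in each $O\cap g^{-1}(\ball(c_i,2^{-m-2}))$, and let $S_m$ be their union. Since $g$ is continuous on $\cl O$, the set $S_m$ has no accumulation point in $X$. For each $z\in g(O)$, infinitely many $x\in S_m$ satisfy $\|g(x)-z\|<3\cdot2^{-m}$.

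Let $\rho_k=\lambda(b_k)+\mathrm{dist}(b_k,g(O))$, and let $m(k)\in\N$ be least with $2^{-m(k)}\leq\rho_k$. Choose distinct points $\xi_k\in S_{m(k)}$ with
\begin{equation}\label{eq_rho}
\|g(\xi_k)-b_k\|<4\rho_k.
\end{equation}
Suppose that $k_j\to\infty$ and $\xi_{k_j}\to x$. Then $m(k_j)\to\infty$, so $\rho_{k_j}\to0$, and therefore
\begin{equation}\label{eq_acc}
b_{k_j}\to g(x),\qquad\lambda(g(x))=0,\qquad x\in\partial O.
\end{equation}
In particular the $\xi_k$ do not accumulate in $O$. Choose disjoint balls $V_k=\ball(\xi_k,r_k)$ with $r_k\leq2^{-k}$ and $\cl{V_k}\subseteq O$. They form a locally finite family in $O$.

Outside these balls let $u=g$. For $x\in V_k$, put
\[
t=1-d(x,\xi_k)/r_k,\qquad\theta=\min(t,1-t)\,\|g(x)-b_k\|\leq1/2.
\]
Let $u(x)$ be the point $(1-t)g(x)+tb_k$, with its height raised to $\theta$ if it is smaller. This changes one coordinate by at most $\theta$ and does not leave $P_s$. The map $u$ is continuous, has positive height and satisfies (i). Moreover, for $x\in V_k$ we have $\|u(x)-g(x)\|\leq2\|g(x)-b_k\|$, and $u(x)$ is within $2\theta\leq2\lambda(u(x))$ of $g(x)$ or of $b_k$.

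We prove (ii). Terms outside $\bigcup_kV_k$ cause no difficulty, as $g$ is an embedding, so assume $x_j\in V_{k_j}$. If $x_j\to x$, then $k_j\to\infty$ and $\xi_{k_j}\to x$. By \eqref{eq_acc}, both $g(x_j)$ and $b_{k_j}$ tend to $g(x)$, and hence so does $u(x_j)$.

Conversely, let $u(x_j)\to g(x)$. Then $\lambda(u(x_j))\to0$, so we may split the sequence and assume that $g(x_j)\to g(x)$ or that $b_{k_j}\to g(x)$. In the first case $x_j\to x$. In the second, $k_j\to\infty$ and $\rho_{k_j}\to0$. By \eqref{eq_rho}, $g(\xi_{k_j})\to g(x)$, so $\xi_{k_j}\to x$ and $x_j\to x$.\qed
\end{proof}

\paragraph{The tiles.}
Given the sets $O_s$ below, the \emph{wall} of $O_s$ is $C_s=O_s\setminus\bigcup_kO_{sk}$.

\begin{lemma}\label{lem_tiles}
There are non-empty open sets $O_s\subseteq X$, with $O_\varepsilon=X$, and embeddings $g_s=(u_s,v_s):O_s\to P_s\times H$ such that:
\begin{enumerate}[(a)]
\item the sets $O_{sk}$, $k\in\N$, are disjoint, have diameter at most $2^{-n}$ and form a locally finite family in $O_s$, and $O_s=\bigcup_k\cl{O_{sk}}$,
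\item $g_s(\cl{O_{sk}})\subseteq P_{sk}$,
\item $v_s(x)[k]\geq1$ iff $x\in\cl{O_{sk}}$, and $v_s(x)[k]>1$ iff $x\in O_{sk}$,
\item for $x\in\partial O_{sk}$ and $x_j\in O_{sk}$, we have $x_j\to x$ iff $u_{sk}(x_j)\to g_s(x)$,
\item the sets $g_s(C_s)$ are $\Pi^0_2(B)$, uniformly in $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use recursion on $s$. For $s=\varepsilon$, the map $u_s$ is constant, and we let $(\xi_k)$ be an infinite separated sequence in $X$. Otherwise let $t$ be the predecessor of $s$. By (b) and (c) for $t$, Lemma \ref{lem_pull} applies to the restriction of $g_t$ to $\cl{O_s}$, with $b_k$ the center of $W_{s,k}$. It gives $u_s$ and $(\xi_k)$, and ensures (d).

Call a ball \emph{good} for $W_{s,k}$ if it has diameter at most $2^{-n}$ and its closure is contained in $O_s$ and mapped into $W_{s,k}$ by $u_s$. Choose disjoint balls $T_k$ centered at $\xi_k$, of radius at most $2^{-k}$, with $T_k$ good for $W_{s,k}$. Cover $O_s$ by basic balls $V_0,V_1,\dots$, each good for some $W_{s,k}$. The tiles are the sets $T_k$ and the non-empty sets among
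\[
V_i\setminus\cl{\textstyle\bigcup_kT_k\cup\bigcup_{j<i}V_j},\qquad i\in\N.
\]
They are disjoint and their union is dense in $O_s$. They form a locally finite family in $O_s$, because the $T_k$ do and $V_j$ meets no tile of the second kind with $i>j$. So their closures cover $O_s$.

Assign to $T_k$ the pair $(b,r)$ that defines $W_{s,k}$, and to a tile coming from $V_i$ a pair for which $V_i$ is good. (For $s=\varepsilon$, use a single label.) Each pair is assigned to infinitely many tiles and is listed infinitely often. We can therefore number the tiles as $O_{sk}$, $k\in\N$, so that $u_s(\cl{O_{sk}})\subseteq W_{s,k}$.

Take continuous $f_k:X\to[0,1/2]$ with $O_{sk}=\{f_k>0\}$, and let
\[
y_s(x)=\bigl(\max(0,1-2^kd(x,O_{sk}))+f_k(x)\bigr)_{k\in\N}.
\]
Locally on $O_s$ only finitely many coordinates are non-zero, so $y_s:O_s\to c_0$ is continuous. Put
\[
v_s(x)=(y_s(x),\iota(x),A_{n+1}),
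\]
where the set $A_{n+1}$ is specified below. The component $\iota$ makes $g_s$ an embedding, and (a)--(c) hold.

We claim that there is a constant $c$ with the following property. If an oracle $D$ computes the presentation of $X$, the open set $O_s$ and (for $s\neq\varepsilon$) the map $g_t$, then $D^{(c)}$ computes $u_s$, $y_s$ and the sets $O_{sk}$, uniformly in $s$ and in the indices. Here an open set is given by a list of basic balls, and a map by the preimages of basic open sets.

Indeed, whenever a closed ball is required to lie in an open set, we ask for strict formal inclusion in a listed ball. This also handles the choice of good balls. Separated sets are chosen greedily among the special points or their images; for an infinite one, we take the first $\epsilon=2^{-i}$ for which the greedy choice never stops. Distances to open sets and to their images are infima over special points. Two open sets meet iff they share a special point. This last test lists the complement of the closure of an open set, detects empty tiles, and tells which members of a locally finite family of open sets meet a given basic ball. The latter information suffices to evaluate $u_s$ and $y_s$. Thus, taking the least admissible index at each choice, the whole step is one fixed arithmetical procedure, which proves the claim.

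Let $A_n=A^{(cn)}$. By induction, $g_s$ and the sets $O_{sk}$ are computable from $A_{n+1}$, uniformly in $s$. The set $\iota(C_s)$ is $\Pi^0_2(A_{n+1})$, and hence so is the graph
\[
\Gamma_s=\{(u_s(x),y_s(x),\iota(x)):x\in C_s\}.
\]
For $w\in2^\N$, let $\Gamma_s^w$ be the set given by the same $\Pi^0_2$ definition with oracle $w$. Then
\[
g_s(C_s)=\Gamma_s\times\{A_{n+1}\}=\{(q,w):w\in2^\N,\ w=A_{n+1},\ q\in\Gamma_s^w\}.
\]
The singletons $\{A_{n+1}\}$ are uniformly $\Pi^0_2(B)$, which proves (e).\qed
\end{proof}

\begin{proof}[of Theorem \ref{thm_hyp}]
A \emph{word} is a non-empty finite or infinite sequence $z=(z_0,z_1,\dots)$ in $\bigcup_kH_k$ in which an entry has height $0$ iff it is the last one. We code it by
\[
\kappa(z)=(z_0,\ \lambda(z_0)z_1,\ \lambda(z_0)\lambda(z_1)z_2,\ \dots)\in\E^\N,
\]
padded with zeros. The entries of $z$ are recovered from $\kappa(z)$ by successive divisions. As entries are bounded, $\kappa(z^j)\to\kappa(z)$ iff, for each position $i$ of $z$, the entry $z^j_i$ is eventually defined and tends to $z_i$.

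If $x\in C_s$, let $h(x)$ be the word $g_s(x)$. If $x$ lies on no wall, then $\{x\}=\bigcap_nO_{\alpha\restriction n}$ for a unique $\alpha$, and we let $h(x)=z(\alpha)$. By completeness of $X$, every $\alpha\in\Baire$ arises in this way. Let $h_n(x)$ be the tuple of the first $n$ entries of $h(x)$. By (b) and the nesting of the scheme,
\begin{equation}\label{eq_in}
h_n(x)\in W_{s,k}\ \text{ if }x\in\cl{O_{sk}},\qquad h_{n+1}(x)\in P_{sk}\ \text{ if }x\in O_{sk}.
\end{equation}
Together with \eqref{eq_whitney}, this gives by induction on $n$
\begin{equation}\label{eq_address}
x\in O_s\iff\text{for all $i<n$, $h(x)_i$ is defined and }h(x)_i[s(i)]>1.
\end{equation}
For $x\in O_{sk}$, the points $h_{n+1}(x)$ and $u_{sk}(x)$ lie in a common set $W_{sk,l}$. By \eqref{eq_whitney}, their distance is at most the height of either of them. Since $g_s$ has height $0$ on $\partial O_{sk}$, condition (d) yields
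\begin{equation}\label{eq_bd}
x_j\to x\iff h_{n+1}(x_j)\to g_s(x)\qquad(x\in\partial O_{sk},\ x_j\in O_{sk}).
\end{equation}

We show that $\kappa\circ h$ is an embedding, that is, $x_j\to x$ iff $\kappa h(x_j)\to\kappa h(x)$. Suppose first that $h(x)=z(\alpha)$. By (a), \eqref{eq_whitney}, \eqref{eq_in} and \eqref{eq_address}, both sides say that for each $n$, eventually $x_j\in O_{\alpha\restriction n}$.

Suppose next that $x\in C_s$, and let $\Lambda$ be the finite set of $k$ with $x\in\cl{O_{sk}}$. Either side implies that eventually $x_j\in C_s\cup\bigcup_{k\in\Lambda}O_{sk}$. For the left side, this is local finiteness. For the right side, use \eqref{eq_address} and the inequality $\sup_{k\notin\Lambda}v_s(x)[k]<1$, which follows from (c) because $y_s(x)\in c_0$. For terms in $C_s$ the two sides are equivalent because $g_s$ is an embedding. For terms in $O_{sk}$, $k\in\Lambda$, they are equivalent by \eqref{eq_bd}.

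So $Y=\kappa h(X)$ is homeomorphic to $X$. The tiles of each level have dense union, so every non-empty open subset of $X$ contains a tile. Hence the points $\kappa(z(s000\ldots))$, $s\in\N^*$, form a dense computable sequence in $Y$.

It remains to see that $Y$ is $\Pi^0_2(B)$ in the computable Polish space $\E^\N$. For $p\in\E^\N$, define $z_i=p_i/(\lambda(z_0)\cdots\lambda(z_{i-1}))$ as long as the denominator is positive. Let $G_s$ be the set of $p$ such that $z_i[s(i)]>1$ for all $i<n$. It is effective open, and $z_0,\dots,z_n$ are computable on it, uniformly in $s$. We claim that $p\in Y$ iff, for every $s$ with $p\in G_s$:
\begin{itemize}
\item $(z_0,\dots,z_{n-1})\in P_s$,
\item if $\lambda(z_n)=0$, then $(z_0,\dots,z_n)\in g_s(C_s)$ and $p_m=0$ for all $m>n$.
\end{itemize}
The conditions are necessary by \eqref{eq_in} and \eqref{eq_address}. Conversely, assume them. If some $z_n$ has height $0$, then $p\in G_s$ for some $s$ of length $n$, and $p\in\kappa h(C_s)$. Otherwise there is $\alpha$ with $p\in G_{\alpha\restriction n}$ for all $n$, and $p=\kappa(z(\alpha))\in Y$. By (e), the conditions are $\Pi^0_2(B)$. Proposition \ref{prop_alex} completes the proof.\qed
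\end{proof}

\section{Effective quasi-metric spaces}\label{sec_qm}

We return to the notions of \cite{hrss}. A non-empty \emph{effective quasi-Polish space} is an effective topological space that is a computable, effectively open image of $\Baire$. A \emph{computable} (resp.\ \emph{right-c.e.}) \emph{quasi-metric space} has a sequence $S$, dense for $\hat d(x,y)=\max(d(x,y),d(y,x))$, on which $d$ is uniformly computable (resp.\ right-c.e.). Its basic sets are the balls $\{x:d(a,x)<r\}$, $a\in S$.

We use two results of \cite{hrss}. Complete right-c.e.\ quasi-metric spaces are effective quasi-Polish. The effective quasi-Polish subspaces of an effective quasi-Polish space are its computably overt $\Pi^0_2$-subsets.

\begin{theorem}\label{thm_qm}
Let $X$ be metrizable and nowhere locally compact. The following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to a computable Polish space,
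\item $X$ is homeomorphic to a complete computable quasi-metric space,
\item $X$ is homeomorphic to a complete right-c.e.\ quasi-metric space,
\item $X$ is homeomorphic to an effective quasi-Polish space.
\end{enumerate}
\end{theorem}
\begin{proof}
Only $4\Rightarrow1$ needs a proof. Let $X$ be effective quasi-Polish, with basis $(\beta_i)$ and a computable surjection $f:\Baire\to X$. The relation $\beta_i\cap\beta_j\neq\emptyset$ is c.e., so the sets $\cl{\beta_i}$ are uniformly effectively closed relative to $\emptyset'$. Hence $R=\{(i,j):\cl{\beta_i}\subseteq\beta_j\}$ is $\Pi^1_1$.

By regularity, whenever $f(p)\in\beta_j$ there is $i$ with $f(p)\in\beta_i$ and $(i,j)\in R$. Select $i$ by a $\Delta^1_1$ function of $(p,j)$. The selected pairs form a $\Sigma^1_1$-subset of $R$, so they lie in a $\Delta^1_1$-set $R_0\subseteq R$. Relative to $R_0\oplus\emptyset'$, the space $X$ is computably regular. By Proposition \ref{prop_sch} it is, relative to this oracle, an effective quasi-Polish subspace of $Q$, hence a computably overt $\Pi^0_2$-set. Proposition \ref{prop_alex} gives a hyperarithmetical presentation, and Theorem \ref{thm_hyp} a computable one.\qed
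\end{proof}

For compact spaces, only part of this collapse survives.

\begin{proposition}
Every compact Hausdorff computable quasi-metric space is homeomorphic to a computable Polish space.
\end{proposition}
\begin{proof}
The functions $d(a,\cdot)$ are $\hat d$-continuous. So two basic balls are disjoint iff they share no point of $S$, and a basic ball is a singleton iff all its points in $S$ coincide. By compactness, finitely many balls $\{d(a_i,\cdot)<r_i\}$ cover the space iff there are rationals $q_i<r_i$ such that the sets $\{d(a_i,\cdot)\leq q_i\}$ cover $S$.

All these relations are $\emptyset'$-c.e., and therefore so is $\cl{\beta_i}\subseteq\beta_j$. Thus the space is computably regular relative to $\emptyset'$. Its copy in $Q$ given by Proposition \ref{prop_sch} is $\emptyset'$-computably compact, and its isolated points form a $\Sigma^0_1(\emptyset')$-set. Apply Theorem \ref{thm_jump}.\qed
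\end{proof}

\begin{corollary}
There is a complete right-c.e.\ quasi-metric space that is not homeomorphic to any computable quasi-metric space.
\end{corollary}
\begin{proof}
By \cite{bhm}, there is a Stone space with a complete right-c.e.\ metric and no computable presentation.\qed
\end{proof}

\section{Separation}\label{sec_sep}

For a countably infinite graph $M$, let $\Sp(M)$ be the set of degrees that compute an isomorphic copy of $M$. Graphs realize the spectra of all non-trivial countable structures \cite{hkss}, in particular all upper cones.

\begin{theorem}\label{thm_code}
For every countably infinite graph $M$ there is a Peano continuum $K_M$ such that:
\begin{enumerate}
\item $K_M$ has a $\mathbf b$-computably compact presentation iff $\mathbf b\in\Sp(M)$,
\item $\Sp(K_M)=\{\mathbf b:\mathbf b'\in\Sp(M)\}$,
\item $\Sp(K_M\times\Baire)=\{\mathbf b:\text{some degree in $\Sp(M)$ is hyperarithmetical in }\mathbf b\}$.
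\end{enumerate}
\end{theorem}

\v Cech cohomology groups were used to extract information from presentations in \cite{me,lmn,dm}. We use the cup product as well.

\begin{proof}
Let $V_0$ be the vertex set of $M$, and let $V_1$ and $V_2$ be its sets of edges and non-edges, viewed as two-element sets. Form a graph on $V=V_0\sqcup V_1\sqcup V_2$ by joining any two distinct elements of $V_0$, and joining each element of $V_1\cup V_2$ to its two members.

Given a family $(L_v)_{v\in V}$ of complex lines in $\C^3$, consider the complex planes
\begin{itemize}
\item $L_v\oplus L_w$, for each ordered pair $(v,w)$ of joined vertices,
\item $(L_v\otimes L_w)\oplus(L_v\otimes\bar L_w)$, for each ordered pair of distinct vertices in the same $V_i$, where the bar denotes complex conjugation.
\end{itemize}
A point of $K_M$ is such a family together with a unit vector in each of these planes. The homeomorphism type of $K_M$ depends only on the isomorphism type of $M$.

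Unit vectors in the $L_v$ give orthonormal bases of the planes, so $K_M$ is a continuous image of a countable product of spheres $S^5$ and $S^3$. It is thus a non-degenerate Peano continuum. If lines are represented by their projection matrices, this map is computable from $M$. Hence a copy of $M$ computes a computably compact presentation of $K_M$.

Let $x_v\in\check H^2(K_M;\mathbb Z)$ be the first Chern class of the line bundle $L_v$. We claim that the $x_v$ form a basis of $\check H^2$, and that an integral quadratic form in them vanishes in $\check H^4$ iff it is an integral combination of
\begin{equation}\label{eq_rel}
x_vx_w\ \ (v,w\text{ joined}),\qquad x_v^2-x_w^2\ \ (v,w\text{ in the same }V_i).
\end{equation}
Indeed, $K_M$ is the inverse limit of the spaces defined in the same way from finite subsets of $V$. Each of these arises from a finite power of $\C P^2$ by successively taking the $S^3$-bundles of the above plane bundles, whose Euler classes are the classes \eqref{eq_rel}. For a power of $\C P^2$, the groups $H^2$ and $H^4$ consist of the linear and quadratic forms in the $x_v$. By the Gysin sequence \cite{ms}, the projection of an oriented $S^3$-bundle over a connected base induces an isomorphism on $H^2$, and its kernel on $H^4$ is generated by the Euler class. The claim follows by continuity of \v Cech cohomology.

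We now recover $M$. If $V_1$ or $V_2$ is empty then $M$ has a computable copy, so assume otherwise. Let $\omega_i$ be the common value of $x_v^2$ for $v\in V_i$. For each $j$, the sum of the coefficients of the squares $x_v^2$, $v\in V_j$, vanishes on the forms \eqref{eq_rel}. So if $x=\sum c_vx_v$ and $x^2=\omega_i$, then $\sum_{v\in V_j}c_v^2$ is $1$ for $j=i$ and $0$ otherwise. Hence the solutions of $x^2=\omega_i$ are exactly the $\pm x_v$ with $v\in V_i$. Also $x_vx_w=0$ iff $v$ and $w$ are joined.

From a computably compact presentation, compute a decreasing sequence of closed simple subsets of $Q$ with intersection $\iota(K_M)$. Their cohomology rings and the restriction maps are computable by simplicial methods. So the direct limit $\check H^*(K_M)$ has a numbering with computable operations and c.e.\ equality. Fix numbers for $\omega_0,\omega_1,\omega_2$. The vertices of $M$ are named by the c.e.\ set of solutions of $x^2=\omega_0$. Two names $x,y$ denote the same vertex iff $x=\pm y$, and different vertices iff $xy=0$. Different vertices form an edge iff some $z$ satisfies $z^2=\omega_1$ and $zx=zy=0$, and they form a non-edge iff the same holds with $\omega_2$. All these relations are c.e., so we compute a copy of $M$. This proves 1.

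As $K_M$ is compact and perfect, 2 follows from 1 and Theorem \ref{thm_jump}.

The space $K_M\times\Baire$ is nowhere locally compact, so the inclusion $\supseteq$ in 3 follows from 1 and Theorem \ref{thm_hyp}. Conversely, take a $B$-computable presentation of it, with special points $a_i$. The component $Z$ of $a_0$ is a copy of $K_M$. It consists of the endpoints of paths from $a_0$, so it is $\Sigma^1_1(B)$. By compactness of $Z$ and $\Delta^1_1$-selection, there is a $\Delta^1_1(B)$ function $m$ such that
\[
Z\subseteq L=\bigcap_n\bigcup_{i\leq m(n)}\{x:d(x,a_i)\leq2^{-n}\}.
\]
Work relative to $B\oplus m$. The set $L$ is effectively closed and effectively totally bounded, so its finite covers by basic balls are c.e. The same holds for $Z$, which is the component of $a_0$ in $L$. Indeed, $L\setminus Z$ is the union of the sets $L\cap W$, where $U,W$ range over formally disjoint finite unions of basic balls with $L\subseteq U\cup W$ and $a_0\in U$. One more jump decides which closed basic balls meet $Z$, and so makes $Z$ computably overt. Thus $K_M$ has a presentation hyperarithmetical in $B$, and by 2 so does $M$.\qed
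\end{proof}

\begin{corollary}\label{cor_main}
Let $A,B\subseteq\N$.
\begin{enumerate}
\item Every $A$-computable Polish space is homeomorphic to a $B$-computable one iff $A'\leq_TB'$.
\item Every nowhere locally compact $A$-computable Polish space is homeomorphic to a $B$-computable one iff $A$ is hyperarithmetical in $B$.
\end{enumerate}
\end{corollary}
\begin{proof}
The conditions are sufficient by Corollary \ref{cor_low} and Theorem \ref{thm_hyp}. For necessity in 1, take $K_M$ where $\Sp(M)$ is the cone above $A'$; the compact groups of \cite{me} would also do. In 2, take $K_M\times\Baire$ where $\Sp(M)$ is the cone above $A$.\qed
\end{proof}

Melnikov \cite{me} realized the non-low$_2$ degrees as the spectrum of a Polish space. We obtain the extreme case.

\begin{corollary}
The set of non-low degrees is the spectrum of a Peano continuum. It contains the spectrum of every Polish space with no computable presentation.
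\end{corollary}
\begin{proof}
By the theorem of Slaman and Wehner \cite{sl,we} relative to $\mathbf 0'$, there is a graph $M$ such that a degree $\mathbf c\geq\mathbf 0'$ is in $\Sp(M)$ iff $\mathbf c>\mathbf 0'$. Apply Theorem \ref{thm_code} and Corollary \ref{cor_low}.\qed
\end{proof}

\section{Discussion and open questions}

Theorem \ref{thm_hyp} shows that points of local compactness are indispensable in the known separations between computable, left-c.e., right-c.e.\ and arithmetical Polish presentations \cite{hmn,bhm,mn,kmn}. On nowhere locally compact spaces, all these notions describe the same homeomorphism types.

Corollary \ref{cor_main} determines when one degree can replace another, but it does not describe the spectra themselves. We do not know whether the spectrum of every compact Polish space has the form in Theorem \ref{thm_code}(2). The continua $K_M$ are infinite-dimensional, and it would be interesting to know whether finite-dimensional ones can replace them.

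Both constructions use convexity in a metrizable ambient space. It remains to be seen whether the equivalence of conditions 2--4 in Theorem \ref{thm_qm} extends to a natural class of non-metrizable quasi-Polish spaces.

\end{document}
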